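\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\type}{\operatorname{type}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
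\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[The chromatic Smith theorem and its converse]{The chromatic Smith theorem and its converse \\ for finite dimensional complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a finite $p$--group $G$ act on a finite complex $X$. The chromatic Smith theorem says that if $X^H$ is acyclic in the $n$th Morava $K$--theory and $n\geq r$, then $X^G$ is acyclic in the $(n-r)$th. Here $r$ is the length of a shortest subnormal series from $H$ to $G$ with cyclic quotients. Smith's classical theorem, by contrast, asks only that $X$ be finite dimensional.

We prove the chromatic theorem, and the associated Floyd inequality, for all finite dimensional $G$--CW complexes. At height zero, rational homology has to be replaced by $p$--adic cohomology with $p$ inverted. We then prove the converse: every finite dimensional complex allowed by this theorem is the fixed point set of such an action. In particular, there are actions without fixed points exactly when $n<r$. This answers two questions of Balderrama and Kuhn.
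\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Throughout, $p$ is a fixed prime and $K(n)_*$ is Morava $K$--theory at $p$, with $K(0)_*$ equal to rational homology. We take the reduced homology of the empty space to be that of $S^{-1}$, so acyclic spaces are nonempty.

Given a subgroup $H$ of a finite $p$--group $G$, let $r(G,H)$ be the least $r$ for which there is a series $H=K_0\lhd K_1\lhd\dots\lhd K_r=G$ with cyclic quotients. When $G$ is abelian, this is the rank of $G/H$. Our starting point is the chromatic Smith theorem.

\begin{thm} \label{finite thm} Let $r=r(G,H)$, and let $X$ be a finite $G$--CW complex. If $\widetilde K(n+r)_*(X^H)=0$, then $\widetilde K(n)_*(X^G)=0$.
\end{thm}

This follows by iteration from the cyclic case, due to Barthel, Hausmann, Naumann, Nikolaus, Noel and Stapleton \cite{6 author} after work of Balmer and Sanders \cite{balmer sanders}. Kuhn and Lloyd \cite{kuhn lloyd} removed the need for a basepoint and strengthened the theorem to an inequality of dimensions, in the manner of Floyd \cite{floyd}. Balderrama and Kuhn \cite{bk} gave an elementary proof. The shift $r(G,H)$ cannot be lowered. This was shown for abelian groups in \cite{6 author}, for certain 2--groups in \cite{kuhn lloyd}, and very recently for all groups by Burklund, Hausmann, Levy and Meier \cite{bhlm} and in the preprint \cite{openai}.

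What can still be improved is the finiteness hypothesis, which is absent from the classical theorem of P.~A.~Smith \cite{smith}. For $A$ abelian of rank $r$, Balderrama and Kuhn showed that a finite dimensional $A$--CW complex that is $K(r)_*$--acyclic has a fixed point. They asked whether \thmref{finite thm} holds for such complexes when $n\geq1$, and whether their fixed point theorem is sharp \cite[Questions 4.1 and 4.2]{bk}. They also noted that the case $n=0$ fails, because a rational circle is $K(1)_*$--acyclic.

The purpose of this paper is to determine exactly what happens for finite dimensional complexes. The right statement at height zero uses $p$--adic cohomology.

\begin{defns} Let $Y$ be a finite dimensional CW complex. Define numbers $k_n(Y)\in\N\cup\{\infty\}$ by
$$ k_0(Y)=\dim_{\Q_p}\widetilde H^*(Y;\Z_p)[1/p], \qquad k_n(Y)=\dim_{K(n)_*}\widetilde K(n)_*(Y) \text{ for } n\geq1.$$
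Let $\type(Y)$ be the least $n$ with $k_n(Y)\neq0$, or $\infty$ if there is none.
\end{defns}

If $Y$ is finite, then $k_0(Y)=\dim\widetilde H_*(Y;\Q)$. In general, $k_0(Y)=0$ exactly when $\widetilde H_*(Y;\Z/p^\infty)$ has bounded exponent. The empty space has type $0$.

\begin{thm} \label{main thm} Let $H$ be a subgroup of a finite $p$--group $G$, let $r=r(G,H)$, and let $X$ be a finite dimensional $G$--CW complex. Then, for all $n\geq0$,
$$ k_n(X^G)\leq k_{n+r}(X^H).$$
In particular, if $n\geq 1$ and $\widetilde K(n+r)_*(X^H)=0$, then $\widetilde K(n)_*(X^G)=0$.
\end{thm}

For a nontrivial cyclic $p$--group $C$ we prove a little more: $k_n(X^C)$ is at most the dimension of the subspace of $C$--invariants in $\widetilde K(n+1)_*(X)$.

Smith's theorem has a converse, due to Jones \cite{jones}. Our second theorem is the chromatic analogue. It says that \thmref{main thm} is the only constraint on the fixed point set.

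\begin{thm} \label{converse thm} Let $H$ be a proper subgroup of a finite $p$--group $G$, let $r=r(G,H)$, and let $n\geq1$. For a finite dimensional CW complex $Y$, possibly empty, the following are equivalent.

\noindent{\bf (a)} \ There is a finite dimensional $G$--CW complex $X$ with $X^G=Y$ and $\widetilde K(n)_*(X^H)=0$.

\noindent{\bf (b)} \ Either $n<r$, or $n\geq r$ and $k_{n-r}(Y)=0$.
\end{thm}

Taking $Y=\emptyset$ gives the optimal fixed point theorem.

\begin{cor} \label{fixed point cor} With $G$, $H$ and $n$ as above, there is a finite dimensional $G$--CW complex $X$ with $\widetilde K(n)_*(X^H)=0$ and $X^G=\emptyset$ if and only if $n<r(G,H)$.
\end{cor}

Thus, for $r\geq2$, the group $C_p^r$ acts without fixed points on a finite dimensional $K(r-1)_*$--acyclic complex. The case $r=1$ was known by examples of Goodwillie and Leary; see \cite[\S4.3]{bk}. So both questions of Balderrama and Kuhn have positive answers. No finite complex can serve as an example in \corref{fixed point cor}, since Euler characteristics would force a fixed point.

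We deduce \thmref{converse thm} from a result that treats all subgroups of an arbitrary finite group $G$ at once. Call a conjugation invariant function $t$ from the subgroups of $G$ to $\N\cup\{\infty\}$ {\em admissible} if $t(K)\leq t(L)+1$ whenever $K\lhd L$ and $L/K$ is a cyclic $p$--group. A {\em family} is a set of subgroups closed under conjugation and passage to subgroups.

\begin{thm} \label{extension thm} Let $G$ be a finite group, $\cF$ a family of subgroups, and $Y$ a finite dimensional $G$--CW complex. For a function $t$, the following are equivalent.

\noindent{\bf (a)} \ By attaching cells with isotropy in $\cF$ to $Y$, one can obtain a finite dimensional $G$--CW complex $X$ with $\type(X^K)=t(K)$ for all $K\leq G$.

\noindent{\bf (b)} \ $t$ is admissible, and $t(K)=\type(Y^K)$ for all $K\notin\cF$.

\noindent When these hold, one can arrange that $X^K\neq\emptyset$ for all $K\in\cF$.
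\end{thm}

The proof of \thmref{main thm} uses only standard facts about Morava $E$--theory. The converse results also use the nilpotence theorem and the existence of compact $G$--spectra with prescribed types, quoted below as \thmref{compact thm}. For abelian groups this is in the published paper \cite{6 author}. For other groups we rely on the preprint \cite{bhlm}.

In \secref{background} we collect background material and prove two results showing that finite dimensional spectra behave much like finite ones. The theorems are proved in \secref{proofs}. In \secref{remarks} we compare our arguments with earlier ones, give two generalizations, and pose a question.

\section{Background material and two finiteness results} \label{background}

\subsection{Finite dimensional spectra}

Our $G$--spectra are genuine \cite{lms}. We write $S$ for the sphere, $F(-,-)$ for function spectra, and $\Phi^K$ for geometric fixed points. A $G$--spectrum is $c$--connective if its groups $\pi_i^K$ vanish for all $i<c$ and all $K\leq G$.

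Let $\cD_G$ be the thick subcategory generated by the wedges $\bigvee_I G/K_+$, where $K\leq G$ and $I$ is any set. We write $\cD$ when $G$ is trivial. The category $\cD_G$ contains the suspension spectra of finite dimensional based $G$--CW complexes. It contains all Moore spectra, and hence all compact $p$--local $G$--spectra. It is closed under smash products and under wedges of any number of copies of one object, and $\Phi^K$ takes it to $\cD$. The next two properties are clear for the generators, and so hold in general.

\begin{itemize}
\item[(D1)] Each $T\in\cD_G$ is bounded below, and there is a $d$ such that $F(T,T')$ is $(c-d)$--connective whenever $T'$ is $c$--connective.
\item[(D2)] If $Y\in\cD$ and $Z$ has homotopy bounded above, then so do $Y\sm Z$ and $F(Y,Z)$.
\end{itemize}

For an unbased $G$--CW complex $X$, let $X^\diamond$ be the unreduced suspension, based at a cone point. Let $\sigma X=\Sigma^{-1}\Sigma^\infty X^\diamond$, the fiber of $\Sigma^\infty X_+\ra S$. Then $\Phi^K\sigma X=\sigma(X^K)$, and joins satisfy $(X*X')^\diamond\simeq X^\diamond\sm X'^\diamond$. We define $k_n$ and type on $\cD$ as for spaces, so that $k_n(X)=k_n(\sigma X)$.

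Let $\Gamma$ be the fiber of $S\ra S[1/p]$. The spectrum $Y\sm\Gamma$ is $p$--local and has the same numbers $k_n$ as $Y$.

\begin{lem} \label{type lemma} Let $Y\in\cD$.

\noindent{\bf (a)} \ $k_0(Y)=0$ if and only if $H_*(Y;\Z/p^\infty)$ has bounded exponent.

\noindent{\bf (b)} \ If $\type(Y)=\infty$, then $Y\sm\Gamma\simeq*$.

\noindent{\bf (c)} \ The objects of $\cD$ of type at least $s$ form a thick subcategory, closed under wedges of copies of one object. It contains $Y[1/p]$, and it contains $Y\sm V$ for every compact $p$--local $V$ of type at least $s$.
\end{lem}
\begin{proof} The group $H^j(Y;\Z_p)$ is the Pontryagin dual of $H_j(Y;\Z/p^\infty)$, so it is compact. By Baire's theorem, a compact abelian torsion group has bounded exponent. This gives (a).

For large $m$ the Atiyah--Hirzebruch spectral sequence for $K(m)_*(Y)$ collapses. So in (b) we have $H_*(Y;\Z/p)=0$, and $p$ acts invertibly on the bounded below spectrum $Y$.

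Statement (c) follows from (a), the K\"unneth theorem, and the fact that a power of $p$ kills the identity map of $V$ when $s\geq1$.
\end{proof}

Say that a $G$--spectrum $Z$ has {\em finite skeleta} if, for every $c$, it receives a map from a finite $G$--spectrum with $c$--connective cofiber. Nonequivariant examples are $H\Z$ and the connective Morava $K$--theories $k(m)$ with $m\geq1$, since these are connective with finitely generated homotopy groups.

\begin{lem} \label{function lemma} Let $T,T'\in\cD_G$.

\noindent{\bf (a)} \ If $Z$ has finite skeleta, then $F(T,T')\sm Z\ra F(T,T'\sm Z)$ is an equivalence.

\noindent{\bf (b)} \ $\Phi^KF(T,T')\simeq F(\Phi^KT,\Phi^KT')$ for all $K\leq G$.
\end{lem}
\begin{proof} The cofiber of the map in (a) is an exact functor of $Z$ that vanishes on finite $G$--spectra. By (D1), this functor lowers connectivity by at most a fixed amount. So its value on $Z$ is $c$--connective for every $c$.

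For (b) we may assume that $K=G$. Let $\bar\rho$ be the reduced regular representation and let $Z=S^{\infty\bar\rho}$. All fixed point spaces of $Z/S^{j\bar\rho}$ are $j$--connected, so $Z$ has finite skeleta. Now take $G$--fixed points in (a). On the left we get $\Phi^GF(T,T')$, and on the right we get $F(\Phi^GT,\Phi^GT')$, by \cite[\S II.9]{lms}.
\end{proof}

\subsection{Morava $E$--theory and approximation by finite spectra}

If $R$ is an $E_\infty$--ring, $M$ is an $R$--module and $x\in\pi_0R$, we write $M/x$ for the cofiber of multiplication by $x$. Iterating this defines $M/(x_1,\dots,x_j)$. We need the following standard fact.

\begin{lem} \label{koszul lemma} Suppose that $\pi_*R$ is even, and that $x_1,\dots,x_j\in\pi_0R$ is a regular sequence of nonzero divisors in $\pi_*R$. Let $Q=R/(x_1,\dots,x_j)$. Then each element of the ideal $(x_1,\dots,x_j)$ acts on $Q$ by a null map of $R$--modules. Hence $Q/x\simeq Q/x'$ if $x'$ is congruent modulo this ideal to a unit multiple of $x$.
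\end{lem}
\begin{proof} Since $\pi_1(R/x_i)=0$, an $R$--module self map of $R/x_i$ is determined by its restriction to $R$. So $x_i$ is null on $R/x_i$, which is a smash factor of $Q$ over $R$.
\end{proof}

Fix $n\geq1$, and let $E=E_n$ be the Morava $E$--theory of the Honda formal group over $\F_p$. This is an $E_\infty$--ring \cite{goerss hopkins}, with
$$\pi_*E=\Z_p[[u_1,\dots,u_{n-1}]][u^{\pm1}], \qquad |u_i|=0, \quad |u|=2.$$
Put $u_0=p$ and $u_n=1$. Choose a coordinate $y\in E^0(BU(1))$ with
$$[p](y)\equiv u_jy^{p^j} \mod (u_0,\dots,u_{j-1},y^{p^j+1}) \qquad\text{for } 0\leq j\leq n.$$
Modules over $E$ are 2--periodic, so we write $\pi_\bullet=\pi_0\oplus\pi_1$ and $Q^\bullet(Y)=\pi_\bullet F(Y,Q)$. For a based space $Y$, this is reduced cohomology.

The module $K_n=E/(u_0,\dots,u_{n-1})$ is the wedge of the spectra $\Sigma^{2i}K(n)$ for $0\leq i\leq p^n-2$. Thus $K_n^\bullet(Y)$ has the same dimension over $\F_p$ as $K(n)_*(Y)$ has over $K(n)_*$. We also set
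$$\bar E=E/(u_0,\dots,u_{n-2}), \qquad \cO=\pi_0\bar E, \qquad v=u_{n-1}.$$
The ring $\cO$ is $\F_p[[v]]$ if $n\geq2$, and $\Z_p$ if $n=1$. By \lemref{koszul lemma}, $\bar E^\bullet(Y)$ is an $\cO$--module. The rank of a module over a domain means its dimension after tensoring with the field of fractions.

The next lemma is well known; compare the proof of \cite[Thm.2.11]{ravenel}.

\begin{lem} \label{finite rank lemma} If $n\geq2$ and $Y$ is a finite spectrum, then $\rank_{\cO}\bar E^\bullet(Y)=k_{n-1}(Y)$.
\end{lem}
\begin{proof} Let $m=n-1$, write $u_j'$ for the parameters of $E_m$, and let $R=E[v^{-1}]\sm E_m$. By Landweber exactness, $\pi_*R$ is even and flat over the homotopy of each factor, and $\pi_0R$ classifies isomorphisms between the two formal groups. So, for $j<m$, the elements $u_j$ and $u_j'$ agree up to a unit modulo $(u_0,\dots,u_{j-1})=(u'_0,\dots,u'_{j-1})$. By \lemref{koszul lemma} and induction, the $R$--modules $R/(u_0,\dots,u_{m-1})$ and $R/(u'_0,\dots,u'_{m-1})$ are equivalent. Call this module $\bar R$. The commutative ring $\pi_0\bar R$ is nonzero, since formal groups of height $m$ over a separably closed field are isomorphic. By flatness,
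$$\pi_0\bar R\otimes_{\F_p((v))}\bar E^\bullet(Y)[v^{-1}]\simeq\bar R^\bullet(Y)\simeq\pi_0\bar R\otimes_{\F_p}K_m^\bullet(Y).$$
Now compare the ranks of these free $\pi_0\bar R$--modules.
\end{proof}

Here is our first finiteness result. The point is that a finite dimensional spectrum has enough maps {\em to} finite spectra, as well as enough maps from them.

\begin{prop} \label{rank prop} If $n\geq1$ and $Y\in\cD$, then $k_{n-1}(Y)\leq\rank_{\cO}\bar E^\bullet(Y)$.
\end{prop}
\begin{proof} If $n=1$, then $\bar E$ is $p$--adic $K$--theory, and $\bar E^\bullet(Y)$ depends only on a Postnikov section $\tau_{[a,b]}\bar E$. A multiple of the Chern character maps this section to a finite product of spectra $\Sigma^{2i}H\Z_p$, and the fiber has finite total homotopy. So the rank equals $k_0(Y)$.

Now let $m=n-1\geq1$, and let $l\leq k_m(Y)$ be finite. Choose a finite spectrum $Y'$ and a map $Y'\ra Y$ of rank at least $l$ in $K(m)_*$. By duality there are classes $x_i:Y\ra\Sigma^{q_i}K(m)$, for $1\leq i\leq l$, whose restrictions to $Y'$ are linearly independent. Multiplying by powers of $v_m$, we may take the $q_i$ so small that $Y$ is $q_i$--connective. The $x_i$ then lift to a map
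$$Y\ra\bigvee_{i=1}^l\Sigma^{q_i}k(m).$$
The target has finite skeleta, so by (D1) this map factors through a finite spectrum $Y''$. The composite $f:Y'\ra Y\ra Y''$ has rank at least $l$ in $K(m)^*$.

In either of the theories $K(m)^*(-)$ and $\bar E^\bullet(-)[v^{-1}]$, twice the rank of $f$ is the sum of the dimensions for $Y'$ and $Y''$, minus the dimension for the cofiber of $f$. By \lemref{finite rank lemma}, the two ranks agree. Thus $\bar E^\bullet(Y'')[v^{-1}]\ra\bar E^\bullet(Y')[v^{-1}]$ has rank at least $l$, and it factors through $\bar E^\bullet(Y)[v^{-1}]$.
\end{proof}

\subsection{Endomorphism spectra}

Our second finiteness result will let us apply the nilpotence theorem to objects that are not compact.

\begin{prop} \label{end prop} Let $Y\in\cD$ and $R=F(Y\sm\Gamma,Y\sm\Gamma)$. Then $K(m)_*(R)=0$ for all $m<\type(Y)$.
\end{prop}
\begin{proof} Write $T=Y\sm\Gamma$, and suppose first that $m\geq1$. The cofiber of $k(m)\ra K(m)$ is bounded above and $T\sm K(m)\simeq*$, so $T\sm k(m)$ is bounded above by (D2). By \lemref{function lemma}(a) and (D2), so is $R\sm k(m)\simeq F(T,T\sm k(m))$. Every element of $k(m)_*(R)$ is therefore killed by a power of $v_m$, and $K(m)_*(R)=0$.

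If $m=0$, \lemref{type lemma}(a) shows that $T\sm H\Z$ has finitely many nonzero homotopy groups, each of bounded exponent. So the homotopy of $R\sm H\Z\simeq F(T,T\sm H\Z)$ is torsion.
\end{proof}

\subsection{Compact spectra}

Put $K(\infty)=H\Z/p$. We use three nonequivariant facts. A compact $p$--local spectrum of type $s<\infty$ has nonzero $K(m)$--homology for $s\leq m\leq\infty$ \cite[Thm.2.11]{ravenel}. There are finite complexes of every type \cite{mitchell}. Finally, the nilpotence theorem implies that a $p$--local ring spectrum is contractible if it is $K(m)_*$--acyclic for $0\leq m\leq\infty$ \cite[Thm.3]{hopkins smith}.

We also use one equivariant fact. It is \cite[Thm.1.3]{bhlm}, and for abelian groups it is due to \cite{6 author}, building on \cite{balmer sanders}.

\begin{thm} \label{compact thm} Let $t$ be an admissible function on a finite group $G$. Then there is a compact $p$--local $G$--spectrum $V$ with $\type(\Phi^KV)=t(K)$ for all $K\leq G$.
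\end{thm}

\section{Proofs of the theorems} \label{proofs}

We begin with two propositions. The first is the equivariant part of \thmref{main thm}, and the second is the inductive step for \thmref{extension thm}.

\subsection{Cyclic groups}

\begin{prop} \label{cyclic prop} Let $C=C_{p^k}$ with $k\geq1$, let $E=E_n$, and let $X$ be a based $C$--CW complex such that $X/X^C$ is finite dimensional. Then
$$\rank_{\cO}\bar E^\bullet(X^C)\leq\dim_{K(n)_*}\bigl(\widetilde K(n)_*(X)\bigr)^C.$$
\end{prop}
\begin{proof} Call the right hand side $\kappa$. We may assume that it is finite. Regard $C$ as a subgroup of $U(1)$, with standard generator $\gamma$. Let $A=F(BU(1)_+,E)$, so that $\pi_0A=\pi_0E[[y]]$, and consider the $A$--module
$$M(X)=F(EC_+\sm_CX,E).$$
Gysin sequences give equivalences
\begin{equation} \label{gysin}
M(X)/y\simeq F(U(1)_+\sm_CX,E) \qquad\text{and}\qquad M(S^0)\simeq A/[p^k](y),
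\end{equation}
of $E$--modules and of $A$--modules respectively.

\smallskip
{\em Step 1: a discrete valuation ring.} In $\cO[[y]]$ we have $[p](y)=y^{p^{n-1}}g_1(y)$, where $g_1(0)=v$ and $g_1$ is nonzero modulo $v$. Let $e=[p^{k-1}](y)$, and choose $g\in\pi_0A$ lifting $g_1(e)$. Modulo the maximal ideal of $\pi_0E$, the series $g$ is nonzero and has no constant term. By Weierstrass preparation, $\pi_0A/(g)$ is free over $\pi_0E$ of some finite rank $d\geq1$. Put
$$Q=A/(u_0,\dots,u_{n-2},g), \qquad \cO'=\pi_0Q=\cO[[y]]/(g_1(e)).$$
Then $\cO'$ is free of rank $d$ over $\cO$, and as an $E$--module $Q$ is a wedge of $d$ copies of $\bar E$.

Since $g_1(e)\equiv v \bmod y$, the maximal ideal $(v,y)$ of $\cO'$ is generated by $y$. Also $y$ is not nilpotent, because $v$ is not. So $\cO'$ is a complete discrete valuation ring with uniformizer $y$. In $\cO'$ we have $[p^k](y)=e^{p^{n-1}}g_1(e)=0$. We also have $e\neq0$, as otherwise $v=g_1(0)$ would vanish.

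Let $N(X)=M(X)\sm_AQ$ and $P=\pi_\bullet N(X)$. By \lemref{koszul lemma}, $P$ is an $\cO'$--module.

\smallskip
{\em Step 2: the rank of $P$.} The class $e$ is the Euler class of a character that is trivial on every proper subgroup of $C$. The complex $X/X^C$ has a finite filtration whose quotients are wedges of suspensions of orbits $C/C'_+$ with $C'$ proper. So a power of $e$ kills $\pi_*M(X/X^C)$, and hence a power of $e$ kills $\pi_*N(X/X^C)$. As $e\neq0$ in $\cO'$, the modules $P$ and $\pi_\bullet N(X^C)$ have the same rank.

By \eqref{gysin} and \lemref{koszul lemma},
$$N(X^C)\simeq F(X^C,Q/[p^k](y))\simeq F(X^C,Q\vee\Sigma Q).$$
The rank of $Q^\bullet(X^C)$ over $\cO$ is $d$ times its rank over $\cO'$, and it is also $d$ times the rank of $\bar E^\bullet(X^C)$. Therefore
\begin{equation} \label{rank eqn}
\rank_{\cO'}P=2\rank_{\cO}\bar E^\bullet(X^C).
\end{equation}

\smallskip
{\em Step 3: generators for $P$.} We have $g\equiv v$ modulo $(u_0,\dots,u_{n-2},y)$. So \lemref{koszul lemma} and \eqref{gysin} give
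$$N(X)/y\simeq M(X)/(u_0,\dots,u_{n-2},y,v)\simeq F(U(1)_+\sm_CX,K_n).$$
Stably, $U(1)_+\sm_CX$ is the cofiber of $1-\gamma:X\ra X$. On $\widetilde K(n)_*(X)$, the map $1-\gamma$ is nilpotent and has a kernel of dimension $\kappa$. So this vector space is finite dimensional, and the cokernel also has dimension $\kappa$. Thus $\pi_\bullet(N(X)/y)$ has dimension $2\kappa$ over $\F_p$. It contains $P/yP$, so we can choose $b_1,\dots,b_{2\kappa}\in P$ spanning $P/yP$.

We claim that the $b_j$ generate $P$. The homotopy limit of $\cdots\xra{v}E\xra{v}E$ is contractible, and this property passes to $M(X)$ and then to $N(X)$. By the Milnor sequence, the tower $\cdots\xra{v}P\xra{v}P$ has limit zero. As $v$ is a unit times a power of $y$, the same is true with $y$ in place of $v$. Given $x_0\in P$, choose $x_i\in P$ and $c_{i,j}\in\cO'$ with $x_i=\sum_jc_{i,j}b_j+yx_{i+1}$, and set
$$x_i'=\sum_j\Bigl(\sum_{h\geq0}c_{i+h,j}\,y^h\Bigr)b_j.$$
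Then $x_i-x_i'=y(x_{i+1}-x'_{i+1})$ for all $i$. Hence $x_0=x_0'$, which proves the claim.

So $\rank_{\cO'}P\leq2\kappa$, and the proposition follows from \eqref{rank eqn}.
\end{proof}

\subsection{Attaching free cells}

\begin{prop} \label{free prop} Let $t$ be an admissible function on a finite group $W$. Let $Y$ be a finite dimensional $W$--CW complex with $\type(Y^K)\geq t(K)$ for all nontrivial $K\leq W$. By attaching free cells to $Y$, one can obtain a nonempty finite dimensional $W$--CW complex whose underlying space has type $t(\{e\})$.
\end{prop}
\begin{proof} Let $s=t(\{e\})$ and $T=\sigma Y\sm\Gamma$. Let $W^{*j}$ be the $j$--fold join of the discrete space $W$. This is a finite free $W$--complex, and it is $(j-2)$--connected. Put $U_j=(W^{*j})^\diamond$, so that there is a cofiber sequence
$$W^{*j}_+\ra S^0\xra{a}U_j.$$
Nonequivariantly, $U_j$ is a finite wedge of $j$--spheres. For nontrivial $K$, the map $\Phi^Ka$ is the identity of $S^0$. The colimit of the $U_j$ is $\widetilde EW$.

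\smallskip
{\em Step 1: for some $j$, the map $T\sm a$ factors as
$$T\xra{\alpha}D\xra{\beta}T\sm U_j,$$
where $D\in\cD_W$ has underlying type at least $s$.}

Let $V$ be given by \thmref{compact thm}, and let $V^\vee$ be its $p$--local dual. Let $J$ be the cofiber of the evaluation map $V\sm V^\vee\ra S_{(p)}$, and let $V_j$ be the fiber of $S_{(p)}\ra J^{\sm j}$. Then $V_j$ is compact and lies in the thick ideal generated by $V$, so it has underlying type at least $s$. Let $L=\colim J^{\sm j}$, the finite localization of $S_{(p)}$ away from $V$ \cite{miller}. The map $V\ra J\sm V$ is null, so $L\sm V\simeq*$. It follows that $L\simeq L\sm L$, and that $L$ is a ring spectrum.

Let $R=F(T,T)$, and let $K$ be nontrivial. We claim that the $p$--local ring spectrum $\Phi^KR\sm\Phi^KL$ is contractible. By \lemref{function lemma}(b), $\Phi^KR$ is the endomorphism spectrum of $\sigma(Y^K)\sm\Gamma$. If $t(K)=\infty$, it is contractible by \lemref{type lemma}(b). Otherwise, $\Phi^KR$ is $K(m)_*$--acyclic for $m<t(K)$, by \propref{end prop}. For $t(K)\leq m\leq\infty$, the spectrum $\Phi^KL$ is $K(m)_*$--acyclic, because $\Phi^KL\sm\Phi^KV\simeq*$ and $K(m)_*(\Phi^KV)\neq0$. The claim now follows from the nilpotence theorem.

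All geometric fixed points of $R\sm L\sm\widetilde EW$ are therefore contractible, and so this $W$--spectrum is contractible. As $S$ is compact, the unit map $S\ra R\sm J^{\sm j}\sm U_j$ is null for some $j$. Composing with the map to $F(T,T\sm J^{\sm j}\sm U_j)$ shows that $T\ra T\sm J^{\sm j}\sm U_j$ is null. Thus $T\sm a$ lifts to $D=T\sm V_j\sm U_j$, which has underlying type at least $s$ by \lemref{type lemma}(c).

\smallskip
{\em Step 2: there is a map $Z\ra\sigma Y$ in $\cD_W$ such that $\Phi^KZ\simeq*$ for all nontrivial $K$, and the cofiber $\sigma Y/Z$ has underlying type at least $s$.}

Let $P$ be the cofiber of the map
$$\bigvee_{i\geq0}D\ra\bigvee_{i\geq0}D\sm U_j$$
which on the $i$th summand is the difference between $D\sm a$, mapping to the $i$th summand, and $(\alpha\sm U_j)\circ\beta$, mapping to the $(i+1)$st. Then $P$ lies in $\cD_W$, and it has underlying type at least $s$ by \lemref{type lemma}(c). Let $\phi$ be the composite $T\xra{\alpha}D\ra D\sm U_j\ra P$ through the summand $i=0$.

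If $K$ is nontrivial, then $\Phi^K\beta\circ\Phi^K\alpha$ is the identity of $\Phi^KT$, and $\Phi^KP$ is the telescope of the idempotent $\Phi^K\alpha\circ\Phi^K\beta$. Hence $\Phi^K\phi$ is an equivalence. Let $Z$ be the fiber of $\phi$, mapping to $\sigma Y$ through $T$. The cofiber sequence $P\ra\sigma Y/Z\ra\sigma Y[1/p]$ shows that $\sigma Y/Z$ has underlying type at least $s$.

\smallskip
{\em Step 3: there is a filtration $*=Z_0\ra Z_1\ra\dots\ra Z_l=Z$ in which each $Z_i/Z_{i-1}$ is a wedge of copies of $\Sigma^{d_i}W_+$, for some integer $d_i$.}

The class of $W$--spectra with such a filtration is closed under shifts, extensions, and wedges of copies of one object. A retract is the telescope of an idempotent, so the class is thick. It therefore contains $Z\sm W_+$, as one checks with a generator of $\cD_W$ in place of $Z$. Hence it contains $Z\sm W^{*i}_+$ for every $i$.

Now $Z\simeq Z\sm EW_+$, and $EW_+\sm U_i$ is $i$--connective. By (D1), the map $Z\ra Z\sm U_i$ is null for large $i$. So $Z$ is a retract of $Z\sm W^{*i}_+$, and it lies in our class.

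\smallskip
{\em Step 4: realization by spaces.} Choose $c$ with $|d_i|\leq c$ for all $i$, and let $q=3c+3$. We construct finite dimensional $(q-c-2)$--connected $W$--CW complexes $X_0\subset\dots\subset X_l$, each obtained from $Y$ by attaching free cells, with
$$\sigma X_i\simeq(\sigma Y/Z_i)\sm U_q.$$
The join $X_0=Y*W^{*q}$ has these properties, even if $Y$ is empty.

Suppose given $X_{i-1}$. The $W$--spectrum $(\sigma Y/Z_i)\sm U_q$ is the cofiber of a map
$$(Z_i/Z_{i-1})\sm U_q\ra\sigma X_{i-1},$$
whose source is a wedge of copies of $\Sigma^{q+d_i}W_+$. Such a map amounts to a family of elements of the nonequivariant stable homotopy group $\pi^s_{q+d_i}(X_{i-1})$. Since
$$q+d_i\leq q+c=2(q-c-2)+1,$$
the Freudenthal theorem represents these elements by cellular maps $S^{q+d_i}\ra X_{i-1}$. Use them to attach free cells $W\times D^{q+d_i+1}$, and call the result $X_i$. Then $\sigma X_i$ is the required cofiber. The new cells have dimension greater than $q-c$, so $X_i$ is still $(q-c-2)$--connected.

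Nonequivariantly, $\sigma X_l$ is a finite wedge of suspensions of $\sigma Y/Z$. Thus $\type(X_l)\geq s$. Finally, choose a finite complex of type exactly $s$, and wedge one copy onto $X_l$ at each point of a free orbit of vertices. The result has type $s$.
\end{proof}

\subsection{Proof of \thmref{main thm}}

Let $C$ be a nontrivial cyclic $p$--group, and let $X$ be a finite dimensional $C$--CW complex. Apply Propositions \ref{rank prop} and \ref{cyclic prop} to the based complex $X^\diamond$, with $E=E_{n+1}$. This gives
$$k_n(X^C)\leq\dim_{K(n+1)_*}\bigl(\widetilde K(n+1)_*(X)\bigr)^C\leq k_{n+1}(X).$$
In the general case, choose a series $H=K_0\lhd\dots\lhd K_r=G$ with nontrivial cyclic quotients. Applying the inequality to the action of $K_i/K_{i-1}$ on $X^{K_{i-1}}$, for each $i$, proves the theorem. \qed

\smallskip
Letting $C_p$ act trivially, we see that $k_n(Y)\leq k_{n+1}(Y)$ for every finite dimensional complex $Y$. So $k_n(Y)=0$ if and only if $\type(Y)>n$.

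\subsection{Proof of \thmref{extension thm}}

Assume (a). If $K\lhd L$ and $L/K$ is a cyclic $p$--group, then \thmref{main thm} for the action of $L/K$ on $X^K$ gives $t(K)\leq t(L)+1$. Also $X^K=Y^K$ for $K\notin\cF$. So (b) holds.

Now assume (b). We treat the conjugacy classes in $\cF$ one at a time, with larger subgroups first. Suppose that we have built $X'\supset Y$ with $\type(X'^L)=t(L)$ for all $L$ that are outside $\cF$ or in a class already treated. Let $K$ represent the next class, and put $W=N_G(K)/K$.

The function $L/K\mapsto t(L)$ is admissible on $W$, and $\type(X'^L)=t(L)$ whenever $L$ properly contains $K$. By \propref{free prop}, we can attach free $W$--cells to $X'^K$ to obtain a nonempty finite dimensional complex $X''$ of type $t(K)$. Replace $X'$ by the pushout
$$X'\cup_{G\times_{N_G(K)}X'^K}\bigl(G\times_{N_G(K)}X''\bigr).$$
The new cells have the form $G/K\times D^j$. So the $K$--fixed set is now $X''$, and the $L$--fixed set is unchanged unless $L$ is conjugate to a subgroup of $K$. After finitely many steps we reach the required complex $X$. \qed

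\subsection{Proof of \thmref{converse thm}}

\thmref{main thm} shows that (a) implies (b). Assume (b), which says that $\type(Y)\geq n+1-r$.

For $K\leq G$, let $\rho(K)$ be the least value of $r(K,H')$, where $H'$ runs over the $G$--conjugates of $H$ contained in $K$. Put $\rho(K)=\infty$ if there are none. Then $\rho(H)=0$ and $\rho(G)=r$. Also $\rho(L)\leq\rho(K)+1$ whenever $K\lhd L$ with cyclic quotient. So the function $K\mapsto\max\{0,n+1-\rho(K)\}$ is admissible. It remains admissible if its value at $G$ is increased, so we get an admissible function $t$ with $t(H)=n+1$ and $t(G)=\type(Y)$.

Let $G$ act trivially on $Y$, and apply \thmref{extension thm} with the family of proper subgroups. The resulting complex has $X^G=Y$ and $\type(X^H)=n+1$. \qed

\section{Further Remarks} \label{remarks}

\subsection{Comparison with other proofs}

As in \cite{bk}, we work in $E_n$--cohomology and invert an Euler class, and the localization in Step 2 of \propref{cyclic prop} is the one used there. The factorization of the $p$--series in Step 1 goes back to Hovey and Sadofsky \cite{hovey sadofsky}; the resulting discrete valuation ring, for $C_p$, also appears in work of Hahn \cite{hahn}. In \cite{bk}, finiteness is needed to pass from localized $E_n$--cohomology back to $K(n-1)_*$. \propref{rank prop} is what replaces it.

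Kuhn and Lloyd \cite{kuhn lloyd} derive their Floyd inequality from the Smith theorem by means of idempotents in the group rings of symmetric groups. It is pointed out in \cite{bk} that this deduction would also apply to finite dimensional complexes. Our argument instead follows Borel's proof of the classical inequality, in which the rank of a module is bounded by its number of generators. This yields the sharper bound by invariants, and it covers $k_0$.

Building an action by attaching cells one orbit type at a time is the method of Jones \cite{jones} and Oliver \cite{oliver}. In \propref{free prop}, Step 1 adapts the proof of the thick subcategory theorem in \cite{hopkins smith}, with \propref{end prop} standing in for compactness. Step 2 is a form of the Eilenberg swindle. We do not give a new proof of \thmref{compact thm}.

\subsection{Two generalizations}

Bousfield \cite{bousfield} proved that every $K(n+1)_*$--acyclic space is $K(n)_*$--acyclic, provided that $n\geq1$. His theorem and the last sentence of \thmref{main thm} have a common generalization, in which the fixed point set may have infinite dimension.

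\begin{prop} Let $H$ be a subgroup of a finite $p$--group $G$, let $r=r(G,H)$, and let $n\geq1$. Let $X$ be a $G$--CW complex whose cells outside $X^G$ have bounded dimension. If $\widetilde K(n+r)_*(X^H)=0$, then $\widetilde K(n)_*(X^G)=0$.
\end{prop}
\begin{proof} By iteration, we may assume that $G$ is cyclic and nontrivial and that $H$ is trivial. Let $B=X^\diamond$ and $E=E_{n+1}$. Apply \propref{cyclic prop} to $B$, first with the given action and then with the trivial one. This shows that $\bar E^\bullet(B^G)$ and $\bar E^\bullet(B)$ have rank zero, and hence so does $\bar E^\bullet(B/B^G)$. By \propref{rank prop}, $B/B^G$ is $K(n)_*$--acyclic. By Bousfield's theorem, so is $B$. Thus $B^G$ is $K(n)_*$--acyclic.
\end{proof}

Our acyclicity statements also hold for the telescopes $T(n)$, with $n\geq1$, because a finite dimensional complex $Y$ is $K(n)_*$--acyclic if and only if it is $T(n)_*$--acyclic. Every $T(n)_*$--acyclic spectrum is $K(n)_*$--acyclic. Conversely, suppose that $\type(Y)>n$. Run Step 1 of \propref{free prop} nonequivariantly, with $V$ of type $n+1$ and the factors $U_j$ omitted. It shows that $R\sm L\simeq*$, and then that $\sigma Y\sm\Gamma$ is a retract of $\sigma Y\sm\Gamma\sm V_j$ for some $j$. As $V_j$ is compact of type greater than $n$, it is $T(n)_*$--acyclic, and therefore so is $Y$.

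\subsection{A question about finite complexes}

Our construction uses infinitely many cells even when $Y$ is finite. For $n<r$ this cannot be avoided in general, since a finite $K(n)_*$--acyclic $X^H$ forces $\chi(X^G)\equiv1 \bmod p$. For $n\geq r$ this congruence is automatic, and we have not settled the following.

\begin{quest} In \thmref{converse thm}, suppose that $n\geq r$ and that $Y$ is a finite $K(n-r)_*$--acyclic complex. Can $X$ be chosen to be finite?
\end{quest}

\begin{thebibliography}{99}

\bibitem{bk} W.~Balderrama and N.~J.~Kuhn, {\em An elementary proof of the chromatic Smith fixed point theorem}, arXiv:2303.02022.

\bibitem{balmer sanders} P.~Balmer and B.~Sanders, {\em The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. {\bf 208} (2017), 283--326.

\bibitem{6 author} T.~Barthel, M.~Hausmann, N.~Naumann, T.~Nikolaus, J.~Noel, and N.~Stapleton, {\em The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. {\bf 216} (2019), 215--240.

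\bibitem{bousfield} A.~K.~Bousfield, {\em On $K(n)$--equivalences of spaces}, Contemp. Math. {\bf 239} (1999), 85--89.

\bibitem{bhlm} R.~Burklund, M.~Hausmann, I.~Levy, and L.~Meier, {\em Periodicity in $G$--spectra}, arXiv:2612.04707.

\bibitem{floyd} E.~E.~Floyd, {\em On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. {\bf 72} (1952), 138--147.

\bibitem{goerss hopkins} P.~G.~Goerss and M.~J.~Hopkins, {\em Moduli spaces of commutative ring spectra}, Structured ring spectra, London Math. Soc. Lecture Note Ser. {\bf 315} (2004), 151--200.

\bibitem{hahn} J.~Hahn, {\em On the Bousfield classes of $H_\infty$--ring spectra}, arXiv:1612.04386.

\bibitem{hopkins smith} M.~J.~Hopkins and J.~H.~Smith, {\em Nilpotence and stable homotopy theory II}, Ann. of Math. {\bf 148} (1998), 1--49.

\bibitem{hovey sadofsky} M.~Hovey and H.~Sadofsky, {\em Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. {\bf 124} (1996), 3579--3585.

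\bibitem{jones} L.~Jones, {\em The converse to the fixed point theorem of P.~A.~Smith: I}, Ann. of Math. {\bf 94} (1971), 52--68.

\bibitem{kuhn lloyd} N.~J.~Kuhn and C.~J.~R.~Lloyd, {\em Chromatic fixed point theory and the Balmer spectrum for extraspecial 2--groups}, Amer. J. Math. {\bf 146} (2024); arXiv:2008.00330.

\bibitem{lms} L.~G.~Lewis, J.~P.~May, and M.~Steinberger, {\em Equivariant stable homotopy theory}, Lecture Notes in Math. {\bf 1213}, Springer, 1986.

\bibitem{miller} H.~Miller, {\em Finite localizations}, Bol. Soc. Mat. Mexicana {\bf 37} (1992), 383--389.

\bibitem{mitchell} S.~A.~Mitchell, {\em Finite complexes with $A(n)$--free cohomology}, Topology {\bf 24} (1985), 227--246.

\bibitem{oliver} R.~Oliver, {\em Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. {\bf 50} (1975), 155--177.

\bibitem{openai} OpenAI, {\em Cyclic length and chromatic fixed-point loss}, preprint, 2026, github.com/openai/math.

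\bibitem{ravenel} D.~C.~Ravenel, {\em Localization with respect to certain periodic homology theories}, Amer. J. Math. {\bf 106} (1984), 351--414.

\bibitem{smith} P.~A.~Smith, {\em Fixed-point theorems for periodic transformations}, Amer. J. Math. {\bf 63} (1941), 1--8.

\end{thebibliography}

\end{document}
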